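\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kb}{\bar{\KK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
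\newcommand{\ud}{\operatorname{u}}
\newcommand{\W}{\mathrm{W}}

\title[Degree of unirationality]{Degree of unirationality of del Pezzo surfaces of degree~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Yu.\,I.\,Manin, a del Pezzo surface of degree~$2$ with a
sufficiently general rational point has a unirational parametrization of
degree~$24$, while the cohomological lower bound for such a degree is only~$12$.
We prove that Manin's construction is optimal. The least degree equals~$24$ for
the generic pointed surface, for a Zariski dense set of surfaces over every
number field, and for every pointed surface over~$\QQ$ with maximal Galois
action and positive definite branch quartic. We also answer a question of
A.\,Knecht on parametrizations of cubic surfaces over finite fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

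A \emph{unirational parametrization} of a surface $S$ over a field $\KK$ is a
dominant rational map $\PP^2\dashrightarrow S$ defined over~$\KK$. Its
\emph{degree} is the degree of the corresponding extension of function fields.
The least degree of a unirational parametrization is called the \emph{degree of
unirationality} of $S$, and is denoted by~$\ud(S)$. This is a birational
invariant which equals~$1$ exactly for rational surfaces.

Let $S$ be a del Pezzo surface of degree $d$ with $S(\KK)\neq\varnothing$. If
$d\geqslant 5$, then $S$ is rational, and if $d=4$ or $d=3$, then $S$ is
unirational, see \cite[\S\S29--30]{Man86} and~\cite{Kol02}. For $d=2$,
unirationality is known under mild restrictions on the point,
see~\cite{Man86}, \cite{STVA14}, \cite{Gao26}, and~\cite{Shr26}. For $d=1$ it is
open in general; some examples of Picard rank~$1$ were found in~\cite{CLOP26}.

As for the value of $\ud(S)$, the classical upper and lower bounds are both due
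to Yu.\,I.\,Manin. The condition on the ramification curve below was added
in~\cite{STVA14}.

\begin{theorem}[{see \cite[Theorems 29.2 and 29.4]{Man86}}]
\label{theorem:Manin}
Let $S$ be a del Pezzo surface of degree $d\in\{2,3,4\}$ over a field $\KK$ of
characteristic zero.
\begin{itemize}
\item[(i)] Suppose that $S$ has a $\KK$-point which lies neither on a line, nor
(for $d=2$) on the ramification curve of the anticanonical double cover. Then
$S$ has a unirational parametrization of degree $2$, $6$, or $24$ for $d=4$, $3$,
or $2$, respectively.

\item[(ii)] For every finite extension $\LL/\KK$, the exponent of the group
$H^1\big(\Gal(\Kb/\LL),\Pic(S_{\Kb})\big)$ divides the degree of every
unirational parametrization of~$S$.
\end{itemize}
\end{theorem}

The group $\Gal(\Kb/\KK)$ acts on $\Pic(S_{\Kb})$ through a Weyl group, and we
say that $S$ has \emph{maximal Galois action} if its image is the whole Weyl
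group. In this case the least common multiple of the exponents in
Theorem~\ref{theorem:Manin}(ii) equals $2$, $6$, and $12$ for $d=4$, $3$,
and~$2$, respectively; see \cite[Theorem~4.1]{Cor07}. Hence Manin's
parametrizations cannot be improved in general for $d=4$ and $d=3$. For $d=2$
there is a gap between $12$ and~$24$ which, as far as we know, has remained open
since Manin's work. Our main purpose is to close it.

Let $U$ be the variety of quartic forms $f(x,y,z)$ which define a smooth plane
curve and satisfy $f(1,0,0)=1$. It is an open subset of a $14$-dimensional affine
space. For $f\in U$, set
$$
S_f=\{w^2=f(x,y,z)\}\subset\PP(1,1,1,2).
$$
In characteristic zero these are exactly the del Pezzo surfaces of degree $2$
with a rational point outside the ramification curve.

\begin{theorem}\label{theorem:generic}
Let $\KK_0$ be a field of characteristic zero, and let $S$ be the generic member
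of the family $S_f$, considered over the field $\KK_0(U)$. Then $\ud(S)=24$.
\end{theorem}

Theorem~\ref{theorem:generic} is deduced from a result about individual surfaces.
If $\ell$ is a line on $S_\LL$ defined over a field $\LL\supset\KK$, then
$\ell\cong\PP^1_\LL$, and so all the $\LL$-points of $\ell$ have the same class
$c(\ell)\in\CH_0(S_\LL)$.

\begin{theorem}\label{theorem:criterion}
Let $S$ be a del Pezzo surface of degree $2$ over a field $\KK$ of
characteristic zero, and let $\iota$ be its Geiser involution. Suppose that $S$
has maximal Galois action and has a $\KK$-point outside the ramification curve.
\begin{itemize}
\item[(i)] One has either $\ud(S)=12$ or $\ud(S)=24$.

\item[(ii)] If $c(\ell)\neq c(\iota\ell)$ for some field $\LL\supset\KK$ and some
line $\ell$ defined over $\LL$, then $\ud(S)=24$.
\end{itemize}
\end{theorem}

The condition of Theorem~\ref{theorem:criterion}(ii) is especially easy to verify
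for $\LL=\RR$.

\begin{theorem}\label{theorem:real}
Let $\KK$ be a subfield of $\RR$, and let $S$ be a del Pezzo surface over $\KK$
given by $w^2=f(x,y,z)$, where the quartic form $f$ is positive definite. If $S$
has maximal Galois action and $S(\KK)\neq\varnothing$, then $\ud(S)=24$.
\end{theorem}

It turns out that both values allowed by Theorem~\ref{theorem:criterion}(i) are
attained. In particular, no lower bound which depends only on the image of the
Galois group in the Weyl group could give Theorem~\ref{theorem:generic}.

\begin{theorem}\label{theorem:number-fields}
Let $\KK$ be a number field.
\begin{itemize}
\item[(i)] The forms $f\in U(\KK)$ such that $S_f$ has maximal Galois action and
$\ud(S_f)=24$ are Zariski dense in~$U$.

\item[(ii)] There exist forms $f\in U(\KK)$ such that $S_f$ has maximal Galois
action and $\ud(S_f)=12$.
\end{itemize}
\end{theorem}

Over a finite field the Galois action is cyclic, and there is a similar gap for
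cubic surfaces. A.\,Knecht~\cite{Kne15} constructed parametrizations of degree~$6$
for minimal cubic surfaces over finite fields, and asked whether such surfaces
can have parametrizations of degree $3$ or~$4$. As a complement to the above
results, we show that they can.

\begin{theorem}\label{theorem:cubic}
Let $p\geqslant 5$ be a prime, and let $q$ be a sufficiently large power of~$p$.
\begin{itemize}
\item[(i)] Some smooth cubic surface of Picard rank $1$ over $\FF_q$ has a
unirational parametrization of degree~$4$.

\item[(ii)] If $q\equiv 1\pmod 3$, then some smooth cubic surface of Picard
rank~$1$ over $\FF_q$ has a unirational parametrization of degree~$3$.
\end{itemize}
\end{theorem}

\begin{remark}
Our theorems concern the least degree of a parametrization. We do not know
whether all the parametrizations of the surface from
Theorem~\ref{theorem:generic} have degree divisible by~$24$. For instance, our
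argument does not exclude degree~$36$.
\end{remark}

\medskip
Let us describe the contents of the sections.
In Section~\ref{section:weights} we show that a parametrization of degree less
than~$24$ has degree~$12$, and that its resolution has $56$ distinguished
exceptional divisors which are in a Galois-equivariant bijection with the lines
on~$S$. In Section~\ref{section:zero-cycles} we use these divisors to obtain a
relation between zero-cycles. In Section~\ref{section:curves} we review Manin's
construction and prove Theorem~\ref{theorem:criterion}. In
Section~\ref{section:quaternions} we find surfaces on which the relation fails,
and prove Theorem~\ref{theorem:real}. In Section~\ref{section:families} we prove
Theorems~\ref{theorem:number-fields} and~\ref{theorem:generic}.
Appendix~\ref{appendix:cubic} contains the proof of Theorem~\ref{theorem:cubic}
and does not depend on the rest of the text.

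All del Pezzo surfaces are smooth. Except in the appendix, all fields have
characteristic zero. We write $\Kb$ for an algebraic closure of $\KK$, and $X_\LL$
for the extension of scalars of a variety $X$ to a field~$\LL$. A \emph{line} on a
del Pezzo surface is a geometric $(-1)$-curve. The Chow group of zero-cycles on
$X$ is denoted by $\CH_0(X)$, and the Brauer class of the quaternion algebra with
parameters $a$ and $b$ is denoted by~$(a,b)$.

\section{Weights}
\label{section:weights}

We begin with the standard facts about del Pezzo surfaces of degree~$2$; they can
be found in \cite[Chapter~8]{Dol12}.

\begin{notation}\label{notation:dP2}
Let $S$ be a del Pezzo surface of degree $2$ over $\KK$, and set $H=-K_S$. The
linear system $|H|$ defines a double cover $S\to\PP^2$ with Galois
involution~$\iota$. Its ramification curve $R$ is smooth of genus~$3$. There are
$56$ lines on $S$, and for each line $\ell$ one has
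$$
\ell\cdot H=1,\qquad \ell+\iota\ell\sim H,\qquad \ell\cdot\iota\ell=2.
$$
The curves $\ell+\iota\ell$ are the only non-integral members of $|H|$ over~$\Kb$.

Let $\Lambda$ be the orthogonal complement of $H$ in $\Pic(S_{\Kb})$, endowed with
the positive definite form $\langle\alpha,\beta\rangle=-\alpha\cdot\beta$. This is
the root lattice of type~$\mathrm{E}_7$. Its Weyl group $\W$ acts on
$\Pic(S_{\Kb})$, is transitive on the lines, and has no non-zero invariant
vectors in~$\Lambda\otimes\QQ$. The \emph{weight} of a class
$\gamma\in\Pic(S_{\Kb})$ is its orthogonal projection
$$
\omega(\gamma)=\gamma-\frac{\gamma\cdot H}{2}H,
$$
which belongs to the dual lattice $\Lambda^\vee$. The kernel of $\omega$
is~$\ZZ H$. The weights of the lines are pairwise distinct and form the orbit of
the minuscule fundamental weight. They have square length $3/2$, which is the
minimal square length of a non-zero vector of~$\Lambda^\vee$.
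\end{notation}

For $\lambda\in\Lambda^\vee$, set
$$
t(\lambda)=|\W\lambda|\cdot\langle\lambda,\lambda\rangle.
$$
Up to normalization, this is the Dynkin index of the orbit of~$\lambda$.

\begin{lemma}\label{lemma:orbits}
Let $\lambda\in\Lambda^\vee$ be a non-zero vector such that $t(\lambda)<168$. Then
$\lambda$ is the weight of a line, and $t(\lambda)=84$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is a linear combination of the fundamental weights
with non-negative integer coefficients. The stabilizer of $\lambda$ then fixes
every fundamental weight which appears with a non-zero coefficient. The
stabilizers of the seven fundamental weights are the Weyl groups of types
$$
\mathrm{E}_6,\quad \mathrm{D}_6,\quad \mathrm{A}_6,\quad
\mathrm{D}_5\mathrm{A}_1,\quad \mathrm{A}_5\mathrm{A}_1,\quad
\mathrm{A}_4\mathrm{A}_2,\quad \mathrm{A}_3\mathrm{A}_2\mathrm{A}_1,
$$
and their indices in $\W$ are $56$, $126$, $576$, $756$, $2016$, $4032$,
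and~$10080$. If any weight other than the first one appears in $\lambda$, then
$t(\lambda)\geqslant 126\cdot\frac{3}{2}=189$. Hence $\lambda=m\omega(\ell)$ for a
line $\ell$ and a positive integer~$m$. In this case $t(\lambda)=84m^2$, and
so~$m=1$.
\end{proof}

\begin{notation}\label{notation:resolution}
Suppose that $S$ has maximal Galois action, and let $\phi\colon\PP^2\dashrightarrow S$
be a unirational parametrization of degree~$n$. Choose a composition
$\pi\colon Y\to\PP^2$ of blow ups of closed points such that
$$
\psi=\phi\circ\pi\colon Y\to S
$$
is a morphism. Over $\Kb$, the morphism $\pi$ is a composition of blow ups of
$\Kb$-points. Let $e_1,\ldots,e_s$ be the total transforms on $Y_{\Kb}$ of their
exceptional curves, and let $h$ be the pull-back of the class of a line
in~$\PP^2$. The group $\Gal(\Kb/\KK)$ fixes $h$ and permutes the divisors~$e_i$.
The classes $h,e_1,\ldots,e_s$ form an orthogonal basis of $\Pic(Y_{\Kb})$ with
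$h^2=1$ and $e_i^2=-1$. Set
$$
\lambda_i=\omega(\psi_*e_i)\in\Lambda^\vee.
$$
\end{notation}

We have no control over the number of the divisors $e_i$ or over the degrees of
their images. However, their weights are bounded in terms of~$n$.

\begin{lemma}\label{lemma:trace}
In Notation~\ref{notation:resolution}, one has
$$
7n=\sum_{i=1}^s\langle\lambda_i,\lambda_i\rangle.
$$
\end{lemma}

\begin{proof}
Let $\alpha\in\Lambda$. Expanding $\psi^*\alpha$ in the basis $h,e_1,\ldots,e_s$
and using the projection formula, we get
$$
n\alpha^2=(\psi^*\alpha)^2=(\alpha\cdot\psi_*h)^2-\sum_{i=1}^s(\alpha\cdot\psi_*e_i)^2.
$$
The class $\psi_*h$ is Galois-invariant. Since the Galois action is maximal, its
weight is zero, so that $\alpha\cdot\psi_*h=0$. Therefore
$$
n\langle\alpha,\alpha\rangle=\sum_{i=1}^s\langle\alpha,\lambda_i\rangle^2.
$$
This equality of quadratic forms extends to $\Lambda\otimes\RR$. It remains to
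sum it over an orthonormal basis of this $7$-dimensional space.
\end{proof}

\begin{corollary}\label{corollary:56}
In Notation~\ref{notation:resolution}, suppose that $n<24$. Then $n=12$, and for
every line $\ell$ there is exactly one divisor $e_\ell$ among $e_1,\ldots,e_s$
such that $\omega(\psi_*e_\ell)=\omega(\ell)$. The assignment $\ell\mapsto e_\ell$
is Galois-equivariant, and
$$
\psi_*e_\ell\sim\ell+mH
$$
for an integer $m$ which does not depend on~$\ell$.
\end{corollary}

\begin{proof}
The collection $\lambda_1,\ldots,\lambda_s$, counted with multiplicities, is
Galois-invariant, and thus it is a union of $\W$-orbits. By
Lemma~\ref{lemma:trace}, the sum of the numbers $t(\lambda)$ over these orbits
equals $7n$, and $0<7n<168$. Lemma~\ref{lemma:orbits} shows that the only non-zero
orbit in the collection is that of the weights of the lines, and that it appears
exactly once. This gives $7n=84$, and also the existence and uniqueness
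of~$e_\ell$. Equivariance follows from uniqueness. The class $\psi_*e_\ell-\ell$
has weight zero, and so it is an integer multiple of~$H$. This multiple is the
same for all lines, because the Galois group acts on them transitively.
\end{proof}

\section{Zero-cycles}
\label{section:zero-cycles}

It is well known that the degree of a unirational parametrization of $S$
annihilates the classes of degree zero in $\CH_0(S_\LL)$ for every
field~$\LL\supset\KK$; see for instance \cite{CL17} and~\cite{Kah17}. We need a
variant of this observation in which the degree is replaced by an intersection
number. The point is that the latter may be odd.

\begin{lemma}\label{lemma:zero-cycle}
In Notation~\ref{notation:resolution}, choose a point $P\in Y(\KK)$. Let
$\LL\supset\KK$ be a field, let $\ell$ be a line defined over $\LL$, and let $D$ be
a divisor on~$Y_\LL$. Denote by $k$ the intersection number of $\psi_*D$
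and~$\ell$. Then
$$
k\,c(\ell)=k\,[\psi(P)]\quad\text{in }\CH_0(S_\LL).
$$
\end{lemma}

\begin{proof}
The projection formula gives
$$
\psi_*D\cdot\ell=\psi_*(D\cdot\psi^*\ell)
$$
in $\CH_0(S_\LL)$. The left hand side is represented by a zero-cycle of degree
$k$ on $\ell\cong\PP^1_\LL$, and thus equals $k\,c(\ell)$. The surface $Y_\LL$ is
smooth, projective, and rational over $\LL$, so that
$\CH_0(Y_\LL)=\ZZ\cdot[P]$. Hence the right hand side equals $k\,[\psi(P)]$.
\end{proof}

\begin{proposition}\label{proposition:relation}
Let $S$ be a del Pezzo surface of degree $2$ with maximal Galois action which has
a unirational parametrization of degree less than~$24$. Then
$c(\ell)=c(\iota\ell)$ in $\CH_0(S_\LL)$ for every field $\LL\supset\KK$ and every
line $\ell$ defined over~$\LL$.
\end{proposition}

\begin{proof}
The scheme of lines on $S$ is finite over $\KK$, and rational equivalence is
preserved by extension of scalars. So we may assume that $\LL$ is a finite
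extension of $\KK$ contained in~$\Kb$. The line $\iota\ell$ is defined over $\LL$
together with~$\ell$. By Corollary~\ref{corollary:56}, the divisor
$$
D=e_{\iota\ell}-e_\ell
$$
is also defined over $\LL$, and $\psi_*D\sim\iota\ell-\ell$. We have
$$
(\iota\ell-\ell)\cdot\ell=3,\qquad (\iota\ell-\ell)\cdot\iota\ell=-3.
$$
Applying Lemma~\ref{lemma:zero-cycle} to the lines $\ell$ and $\iota\ell$, we obtain
\begin{equation}\label{eq:three}
3c(\ell)=3[\psi(P)]=3c(\iota\ell).
\end{equation}
On the other hand, the intersection of $\ell$ and $\iota\ell$ is a zero-cycle of
degree $2$ which lies on both lines. Hence
\begin{equation}\label{eq:two}
2c(\ell)=2c(\iota\ell).
\end{equation}
The required equality is the difference of \eqref{eq:three} and~\eqref{eq:two}.
\end{proof}

\section{Rational curves}
\label{section:curves}

The upper bounds come from Manin's construction, see \cite[Theorem~29.4]{Man86}
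and \cite[Theorem~3.2]{STVA14}. We will apply it to two different rational
curves, and so we include the computation of the degree.

\begin{construction}\label{construction:Manin}
Let $S$ be a del Pezzo surface of degree $2$ over~$\KK$. Let $\cC$ be the variety
of pairs $(P,C)$, where $C\in|H|$ and $P\in C$. Since $|H|$ has no base points,
$\cC$ is the projectivization of a vector bundle of rank $2$ on~$S$. Let
$\cC^\circ\subset\cC$ be the open subset where $C$ is geometrically integral and
smooth at~$P$. For such a pair, $C$ has arithmetic genus~$1$, and the divisor
$2H|_C-3P$ has degree~$1$. Hence there is a unique smooth point $Q\in C$ such that
$$
3P+Q\sim 2H|_C.
$$
Sending $(P,C)$ to $Q$, we obtain a morphism $\cC^\circ\to S$.

Now let $\nu\colon\PP^1\to S$ be a non-constant morphism defined over~$\KK$. The
surface $\PP^1\times_S\cC$ is rational over $\KK$, and its open subset
$T=\PP^1\times_S\cC^\circ$ is equipped with the composite morphism
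$$
\mu\colon T\to\cC^\circ\to S.
$$
\end{construction}

\begin{lemma}\label{lemma:degree}
The morphism $\mu$ is dominant, and its degree equals $6\deg\nu^*H$.
\end{lemma}

\begin{proof}
We may assume that $\KK$ is algebraically closed. Set $\Gamma=\nu(\PP^1)$. The
singular points of the members of $|H|$ lie on $R$, and each point of $R$ is
singular on exactly one member. Since $\Gamma\neq R$, only finitely many members of
$|H|$ have a singular point on~$\Gamma$. Let $Q\in S$ be any point outside these
members, outside the lines, and outside $R\cup\Gamma\cup\iota\Gamma$. It is enough
to show that the scheme $\mu^{-1}(Q)$ is finite of length $6\deg\nu^*H$.

Let $X$ be the blow up of $S$ at $Q$ and $\iota Q$, with exceptional curves $E$
and $E'$, respectively. The members of $|H|$ passing through $Q$ give an elliptic
fibration $X\to\PP^1$ with integral fibers and with disjoint sections $E$
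and~$E'$. The class of a fiber is $F=H-E-E'$, where we keep the notation $H$ for
the pull-back. Consider the smooth locus $X^\circ$ of this fibration as a group
scheme over $\PP^1$ with zero section~$E'$. On each fiber $C$ one has
$H|_C\sim Q+\iota Q$. Thus the condition $3P+Q\sim 2H|_C$ defines the preimage
$N^\circ\subset X^\circ$ of the section $E$ under multiplication by~$3$. This
preimage is \'etale over~$\PP^1$. Let $N$ be its closure in~$X$.

The curve $N$ meets a general fiber in nine points. They form a coset of the
$3$-torsion subgroup, and so their sum in the group law is three times the point
cut out by~$E$. Since all the fibers are integral, this gives
$$
N\sim 3E+6E'+kF
$$
for some integer~$k$. The curve $N$ is disjoint from $E'$, because
$E'\subset X^\circ$ and $E\cap E'=\varnothing$. Hence $0=N\cdot E'=k-6$, and
therefore $N\sim 6H-3E$.

By the choice of $Q$, the morphism $\nu$ lifts to a morphism
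$\tilde{\nu}\colon\PP^1\to X$ whose image lies in $X^\circ\setminus(E\cup E')$.
By construction, the scheme $\mu^{-1}(Q)$ is isomorphic to
$\tilde{\nu}^{-1}(N^\circ)=\tilde{\nu}^{-1}(N)$, and one has
$\deg\tilde{\nu}^*N=6\deg\nu^*H>0$. In particular, this scheme is not empty, so
that $\mu$ is dominant. As $T$ is a surface, the scheme is finite for a general
$Q$, and then its length is~$6\deg\nu^*H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Let $P$ be a $\KK$-point of $S$ outside~$R$. If $P$ were contained in a line, it
would be contained in all $56$ lines, since they are Galois conjugate. This is
impossible, because some lines are disjoint. So the blow up $S'$ of $S$ at $P$ is
a del Pezzo surface of degree $1$, see~\cite[\S2]{STVA14}. Let $E\cong\PP^1$ be its
exceptional curve. The Bertini involution of $S'$ maps $E$ to a curve of class
$-2K_{S'}-E$, whose image on $S$ has class~$2H$. This gives a morphism
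$\nu\colon\PP^1\to S$ over $\KK$ with $\deg\nu^*H=4$. Hence $\ud(S)\leqslant 24$ by
Lemma~\ref{lemma:degree}. Now assertion~(i) follows from
Corollary~\ref{corollary:56}, and assertion~(ii) follows from
Proposition~\ref{proposition:relation}.
\end{proof}

\begin{remark}
In Theorem~\ref{theorem:criterion} it is enough to assume that the Galois action
is maximal and $S(\KK)\neq\varnothing$. Indeed, by \cite[Theorem~1.3]{Shr26} the
surface $S$ is unirational (and so has $\KK$-points outside~$R$) if the branch
quartic has a $\KK$-point which is neither a hyperflex nor a fixed point of a
geometric involution. If the Galois action is maximal, then no bitangent is
defined over $\KK$, which rules out the first exception. Also,
$\Aut(S_{\Kb})$ is then a normal subgroup of order at most $336$ in
$\W\cong\ZZ/2\ZZ\times\mathrm{Sp}_6(\FF_2)$. Thus it is generated by $\iota$, which
rules out the second exception.
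\end{remark}

\section{Quaternion algebras}
\label{section:quaternions}

To distinguish $c(\ell)$ from $c(\iota\ell)$ we use quaternion algebras of the kind
familiar from the study of the Brauer--Manin obstruction on these surfaces,
cf.~\cite{KT04} and~\cite{Cor07}.

\begin{lemma}\label{lemma:quaternion}
Let $S$ be a del Pezzo surface over a field $\LL$ given by $w^2=f(x,y,z)$, where
\begin{equation}\label{eq:form}
f=q_0^2-bq_1^2+abq_2^2
\end{equation}
for some quadratic forms $q_0,q_1,q_2$ over $\LL$ and some $a,b\in\LL^*$. Suppose
that $(a,b)\neq 0$ in $\Br(\LL)$. Then no point $P\in S(\LL)$ is rationally
equivalent to~$\iota P$. In particular, $c(\ell)\neq c(\iota\ell)$ for every line
$\ell$ defined over~$\LL$.
\end{lemma}

\begin{proof}
Note that $a$ is not a square in $\LL$, and that on $S$ one has
\begin{equation}\label{eq:norm}
(q_0-w)(q_0+w)=b(q_1^2-aq_2^2).
\end{equation}
Thus the divisor cut out on $S$ by $q_0-w$ is the sum of the two conjugate
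divisors given by $w=q_0$ and $q_1=\pm\sqrt{a}\,q_2$. So the divisor of the function
$$
g=\frac{q_0-w}{z^2}
$$
is a norm from $\LL(\sqrt{a})$. This means that the class $A=(a,g)$ has no
residues on $S$, and hence belongs to $\Br(S)$. By~\eqref{eq:norm}, the function
$g\cdot\iota^*g$ is the product of $b$ and a norm from $\LL(S)(\sqrt{a})$.
Therefore $A+\iota^*A=(a,b)$. Since $2A=0$, for every $P\in S(\LL)$ we get
$$
A(P)-A(\iota P)=(a,b)\neq 0.
$$
It remains to recall that the evaluation of $A$ on zero-cycles factors
through~$\CH_0(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:real}]
The curve $R$ has no real points, and so every $\KK$-point of $S$ lies
outside~$R$. By Hilbert's theorem~\cite{Hil88}, a non-negative real ternary quartic
form is a sum of three squares of real quadratic forms. Thus $f$ has the
form~\eqref{eq:form} over $\RR$ with $a=b=-1$.

By a theorem of Zeuthen, a smooth real plane quartic has at least four real
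bitangents, see for instance \cite[Table~1]{PSV11}. The restriction of $f$ to a real
bitangent is a positive definite binary form which is a square
over~$\mathbb{C}$. Hence it is a square over $\RR$, and the two lines on $S$ lying
over this bitangent are defined over~$\RR$. Now we apply
Lemma~\ref{lemma:quaternion} and Theorem~\ref{theorem:criterion}(ii)
with~$\LL=\RR$.
\end{proof}

For number fields without real places we will use a $p$-adic substitute for this
argument.

\begin{lemma}\label{lemma:p-adic}
Let $\LL$ be a finite extension of $\QQ_p$. There is a non-empty subset
$\Omega\subset U(\LL)$, open in the $p$-adic topology, such that for every
$f\in\Omega$ the surface $S_f$ has a line $\ell$ defined over $\LL$ with
$c(\ell)\neq c(\iota\ell)$.
\end{lemma}

\begin{proof}
Choose $a,b\in\LL^*$ with $(a,b)\neq 0$. For $\tau\in\LL$, define $f_\tau$
by~\eqref{eq:form} with
$$
q_0=x^2+by^2+xz,\qquad q_1=2xy,\qquad q_2=\tau z^2.
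$$
Then $f_\tau(x,y,0)=(x^2-by^2)^2$, and in particular $f_\tau(1,0,0)=1$. The curves
$f_\tau=0$ belong to a pencil whose base points are given by $z=x^2-by^2=0$. At
these points one has $\partial f_\tau/\partial z=4x^3\neq 0$. Thus, by Bertini's
theorem, we can fix $\tau\in\LL$ such that $f_\tau\in U(\LL)$. The surface
$S_{f_\tau}$ contains the line $z=w-x^2+by^2=0$.

The lines on the surfaces $S_f$ form a finite \'etale cover of~$U$. So $S_f$ has a
line defined over $\LL$ for all $f\in U(\LL)$ close to~$f_\tau$. Furthermore, the
forms $q_0,q_1,q_2$ have no common zeros in $\PP^2$, since such a zero would be a
singular point of the curve $f_\tau=0$. Hence the quotient of $\LL[x,y,z]$ by the
ideal $(q_0,q_1,q_2)$ has Hilbert series $(1+t)^3$, and this ideal contains all
quartic forms. In other words, the map from triples of quadratic forms to quartic
forms given by~\eqref{eq:form} has surjective differential at our triple. By the
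implicit function theorem, every $f$ close to $f_\tau$ has the
form~\eqref{eq:form} over $\LL$ with the same $a$ and~$b$. We conclude by
Lemma~\ref{lemma:quaternion}.
\end{proof}

\section{Families}
\label{section:families}

In this section we combine the local examples with Hilbert's irreducibility
theorem. Denote by $U'\subset U$ the subvariety of the forms $f$ such that
$f(x,0,z)$ is divisible by~$x^2$. It is an open subset of a $12$-dimensional affine
space.

A \emph{marking} of a del Pezzo surface of degree $2$ is an ordered collection of
seven pairwise disjoint lines. The group $\W$ acts on the markings freely and
transitively. Thus the markings of the surfaces $S_f$ form an \'etale Galois cover
$\tilde{U}\to U$ with group~$\W$. Let $\tilde{U}'\to U'$ be its restriction
to~$U'$. The surface $S_f$ has maximal Galois action if and only if the fiber of
$\tilde{U}$ over $f$ is connected.

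\begin{lemma}\label{lemma:monodromy}
The varieties $\tilde{U}$ and $\tilde{U}'$ are geometrically irreducible.
\end{lemma}

\begin{proof}
We work over an algebraically closed field. Consider the variety $M$ which
parameterizes the following data: seven ordered points of $\PP^2$ whose blow up is
a del Pezzo surface $S$; a point $Q\in S\setminus R$; and a basis $x,y,z$ of
$H^0(S,H)$ such that $y(Q)=z(Q)=0$. This variety is irreducible. Given such data,
there is a unique section $w\in H^0(S,2H)$ with divisor $R$ such that
$w(Q)=x(Q)^2$. It satisfies $w^2=f(x,y,z)$ for some $f\in U$, and the seven
exceptional curves provide a marking. We obtain a surjective morphism
$M\to\tilde{U}$, so that $\tilde{U}$ is irreducible.

For $P\in R$, let $C_P$ be the member of $|H|$ which is singular at~$P$. The form
$f$ belongs to $U'$ if and only if the divisor of $y$ equals $C_P$ for a point
$P\in R$ with $x(P)=0$. So the preimage of $\tilde{U}'$ in $M$ is parameterized by
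the seven points, a pair $(P,Q)$ with $P\in R$ and $Q\in C_P\setminus R$, and a
basis subject to the linear conditions $y|_{C_P}=0$ and $x(P)=z(Q)=0$. The curves
$C_P$ form a flat family over $R$ with irreducible general member, and hence the
variety of the pairs $(P,Q)$ is irreducible. Therefore, the preimage of
$\tilde{U}'$ is irreducible, and so is~$\tilde{U}'$.
\end{proof}

We use Hilbert's irreducibility theorem in the following form, see~\cite{Eke90} or
\cite[Chapter~3]{Ser08}. Let $V$ be an open subset of an affine space over a number
field $\KK$, and let $\tilde{V}\to V$ be a finite \'etale Galois cover such that
$\tilde{V}$ is geometrically irreducible. Then for every place $v$ of $\KK$ the
points of $V(\KK)$ with connected fiber are dense in $V(\KK_v)$.

\begin{proof}[Proof of Theorem~\ref{theorem:number-fields}]
Choose a finite place $v$ of $\KK$, and let $\Omega\subset U(\KK_v)$ be the open
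subset provided by Lemma~\ref{lemma:p-adic}. By Lemma~\ref{lemma:monodromy} and
Hilbert's irreducibility theorem, the forms $f\in U(\KK)\cap\Omega$ such that $S_f$
has maximal Galois action are dense in~$\Omega$. In particular, they are Zariski
dense in~$U$. For each of them one has $\ud(S_f)=24$ by
Theorem~\ref{theorem:criterion}(ii). This gives assertion~(i).

In the same way we find $f\in U'(\KK)$ such that $S_f$ has maximal Galois action.
Write
$$
f(x,0,z)=x^2(x^2+\beta_1xz+\beta_2z^2).
$$
The second factor has distinct roots, since no bitangent of the branch quartic is
defined over~$\KK$. Thus the curve $y=0$ on $S_f$ is birational to the smooth conic
$$
r^2=x^2+\beta_1xz+\beta_2z^2,
$$
which has the $\KK$-point $r=x=1$, $z=0$. We obtain a morphism
$\nu\colon\PP^1\to S_f$ with $\deg\nu^*H=2$. Now Lemma~\ref{lemma:degree} and
Theorem~\ref{theorem:criterion}(i) show that $\ud(S_f)=12$, which gives
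assertion~(ii).
\end{proof}

Finally, we return to the generic surface.

\begin{proof}[Proof of Theorem~\ref{theorem:generic}]
The surface $S$ has maximal Galois action by Lemma~\ref{lemma:monodromy}. By
Theorem~\ref{theorem:criterion}(i), we only have to exclude a parametrization of
degree~$12$. Suppose that there is one. It is defined over $\KK_1(U)$, where
$\KK_1\subset\KK_0$ is a finitely generated subfield. Write $\KK_1=\QQ(B)$ for an
integral variety $B$ over~$\QQ$. The parametrization restricts to a finite \'etale
morphism of degree $12$ from an open subset of the plane onto a dense open subset
of~$S$. Spreading out this morphism, we find a dense open subset
$V\subset B\times U$ such that for every point of $V$ the corresponding surface
$S_f$ has a parametrization of degree $12$ over the residue field of this point.

Choose a closed point of $B$ over which the fiber of $V$ is not empty. Its residue
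field $\KK$ is a number field, and the fiber is a dense open subset of~$U_\KK$. For
every $\KK$-point $f$ of this subset one has $\ud(S_f)\leqslant 12$. This
contradicts Theorem~\ref{theorem:number-fields}(i).
\end{proof}

\appendix

\section{Cubic surfaces over finite fields}
\label{appendix:cubic}

Here we prove Theorem~\ref{theorem:cubic}. Let $\KK=\FF_q$ be a field of
characteristic $p\geqslant 5$. We use the passage to the Jacobian fibration as
in~\cite{CLOP26}; for assertion~(ii) it is modified by an isogeny.

Let $Z$ be a del Pezzo surface over $\KK$. Consider an anticanonical pencil on $Z$
with reduced base locus, smooth generic member, and geometrically irreducible
members. Let $X$ be the blow up of the base locus, and let $C$ be the generic
fiber of the resulting fibration $X\to\PP^1$. Set
$$
\Lambda_X=K_X^\perp/\ZZ K_X,
$$
where the orthogonal complement is taken in $\Pic(X_{\Kb})$. We need the following
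facts from \cite[\S\S2--3]{CLOP26}. The Galois module $\Lambda_X$ is isomorphic to
the group of $\Kb(\PP^1)$-points of the Jacobian of~$C$. The Jacobian fibration is
the blow up of the anticanonical base point on a del Pezzo surface $S_1$ of
degree~$1$, and the same group is isomorphic to
$K_{S_1}^\perp\subset\Pic(S_{1,\Kb})$. The resulting Galois-equivariant isomorphism
$\Lambda_X\cong K_{S_1}^\perp$ is an isometry, because over $\Kb$ it is induced by
an isomorphism of the two fibrations.

\begin{lemma}\label{lemma:contraction}
Let $S_1$ be a del Pezzo surface of degree $1$ over~$\KK$. Suppose that the
Galois-invariant sublattice of $K_{S_1}^\perp$ has rank $2$ and contains classes
$\alpha_1,\alpha_2$ with $\alpha_1^2=\alpha_2^2=-2$ and $\alpha_1\cdot\alpha_2=-1$.
Then $S_1$ is birational to a smooth cubic surface of Picard rank~$1$.
\end{lemma}

\begin{proof}
The classes $\alpha_j-K_{S_1}$ are represented by two disjoint lines defined
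over~$\KK$. Since $S_1$ has Picard rank $3$, contracting them gives the required
surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cubic}]
Let $Z=\PP^1\times\PP^1$, and let $F_1$ and $F_2$ be the classes of its rulings.
The ordered collections of seven distinct points of $Z$ whose blow up is a del
Pezzo surface form a dense open subset $V\subset Z^7$. Adding the eighth base point
of the anticanonical pencil, we identify $V$ with the variety of ordered base
loci of the pencils considered above. Thus the symmetric group on eight letters
acts on~$V$. Apply the Lang--Weil estimate to the twist of $V$ by the permutation
$(1\,2\,3\,4\,5\,6)(7\,8)$. For large $q$ we obtain a pencil over $\KK$ such that
the Frobenius acts by this permutation on the exceptional curves $E_1,\ldots,E_8$
of $X\to Z$. Then $X$ has Picard rank $4$, and so the invariant sublattice of
$\Lambda_X$ has rank~$2$. It contains the classes
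$$
\alpha_j=F_j-E_7-E_8,\qquad j=1,2,
$$
and hence $S_1$ satisfies the assumptions of Lemma~\ref{lemma:contraction}. The
morphism $P\mapsto 2P-F_1|_C$ from $C$ to its Jacobian has degree~$4$. It defines a
dominant rational map $Z\dashrightarrow S_1$ of degree $4$, which gives
assertion~(i).

Now suppose that $q\equiv 1\pmod 3$. Choose a non-cube $a\in\KK^*$, set
$g=x^3+ay^3+a^2z^3$, and let $Z\subset\PP^3$ be the cubic surface $w^3=g$. Let
$\theta$ be a cube root of~$a$. The $27$ lines on $Z$ are defined over
$\KK(\theta)$, and none of them is defined over~$\KK$. The line
$w-\theta y=x+\theta^2z=0$ and its two conjugates are pairwise disjoint.
Contracting them, we get a del Pezzo surface of degree $6$ with a $\KK$-point.
Hence $Z$ is rational, and its Picard rank is greater than~$1$.

The conjugacy classes of elements of order $3$ in the Weyl groups of types
$\mathrm{E}_6$ and $\mathrm{E}_8$ are the classes $\mathrm{A}_2^j$ with
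$1\leqslant j\leqslant 3$ and $1\leqslant j\leqslant 4$, respectively,
see~\cite{Car72}. The fixed subspace of an element of class $\mathrm{A}_2^j$ has
codimension~$2j$. On a cubic surface, the class $\mathrm{A}_2$ fixes some lines,
while the class $\mathrm{A}_2^3$ gives Picard rank~$1$. So the Frobenius acts on
$K_Z^\perp$ by an element of class $\mathrm{A}_2^2$, and $Z$ has Picard rank~$3$.

For large $q$, the Lang--Weil estimate applied to the surface $aw^3=g$ provides a
point $O\in\PP^2(\KK)$ such that $g(O)$ is not a cube and $O$ does not lie on an
inflectional tangent of the curve $g=0$. The preimages of the lines through $O$
form an anticanonical pencil on $Z$ of the kind considered above. Its base locus
is a closed point of degree~$3$. Therefore, the Frobenius acts on $\Lambda_X$ by an
element of order $3$ whose invariant sublattice has rank~$2$.

The curve $C$ is given by $w^3=g_t$, where the binary cubic form $g_t$ is the
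restriction of $g$ to the generic line through~$O$. The discriminant $\Delta$ of
$g_t$ is a sextic form on the pencil, and it has no multiple roots by the choice
of~$O$. Hence the equation
$$
\eta^2=4\xi^3-27\Delta
$$
defines a del Pezzo surface $S_1'$ of degree~$1$. The quadratic covariant $G_2$
and the cubic covariant $G_3$ of $g_t$ satisfy the classical syzygy
$G_3^2=4G_2^3-27\Delta g_t^2$. Thus the formulas
$$
\xi=G_2/w^2,\qquad \eta=G_3/w^3
$$
define a morphism from $C$ to the generic anticanonical curve $C'$ of~$S_1'$. The
forms $G_2$ and $g_t$ have no common roots, and so the function $\xi$ has degree
$6$ on~$C$. It has degree $2$ on~$C'$. We obtain a dominant rational map
$Z\dashrightarrow S_1'$ of degree~$3$.

The morphism $C\to C'$ induces an isogeny of the Jacobians over $\KK(\PP^1)$, and
hence a Galois-equivariant isomorphism
$\Lambda_X\otimes\QQ\cong K_{S_1'}^\perp\otimes\QQ$. So the Frobenius acts on
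$K_{S_1'}^\perp$ by an element of class~$\mathrm{A}_2^3$. Such an element lies in
the Weyl group of a root subsystem of type $\mathrm{E}_6$, and its invariant
sublattice is the orthogonal root lattice of type~$\mathrm{A}_2$. Applying
Lemma~\ref{lemma:contraction} to $S_1'$, we get assertion~(ii).
\end{proof}

\end{document}
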